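\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\D}{\Delta}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Orbit closures in the arc space of a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii classified the orbits of the arc space of the torus on the arc
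space of a toric variety, and determined when one orbit dominates
another. We give a short proof of her theorem, for every fan, in every
characteristic, and including the arcs which lie in the boundary.
All dominations are realized by one product formula, without
subdividing a cone or passing to a non-singular variety.
Her solution of the embedded Nash problem for an invariant ideal
follows at once.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nash \cite{nash} proposed to compare the families of arcs through the
singular locus of a variety with the divisors on its resolutions.
For a toric variety $X$ with torus $T$, his question was settled by
Ishii and Koll\'ar \cite{IK}. Ishii \cite{I} then described the whole
arc space $X_\infty$. Her main theorem says that the $T_\infty$-orbits
are indexed by lattice points, and that inclusion of orbit closures is
the order which the cones define on these points
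\cite[Theorems 4.1, 4.12, Corollary 4.3]{I}. From this she solved the
embedded Nash problem of \cite{ELM} for invariant ideals
\cite[Theorem 5.11]{I}. Analogous results were obtained for smooth
toric stacks by Stapledon \cite{S} and for determinantal varieties by
Docampo \cite{D}, and the toric case is the starting point of the work
of Bourqui, Langlois and Mourtada \cite{BLM} on torus actions of
complexity one.

The substantial part of the theorem is that an inequality of lattice
points forces a domination of orbits. In \cite{I} this takes three
steps: a deformation in coordinates when $X$ is non-singular; a
reduction to that case by an auxiliary cone and a change of lattice;
and, for orbits in different strata, a second deformation built on a
non-singular subdivision. The irreducibility of $X_\infty$ is proved
separately, by equivariant resolution.

In this paper all these steps are replaced by the family of arcs
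\[
 x^u\longmapsto
 t^{v(u)}\,(t+\lambda)^{\langle w,u\rangle}\,\lambda^{\langle z,u\rangle}
\]
with parameter $\lambda$, where $w$ and $z$ are lattice points of the
cone. The right hand side is multiplicative in $u$, so it satisfies the
equations of $X$, however singular $X$ may be. For $\lambda\neq0$ the
last two factors are units, and the arc stays in the orbit indexed by
$v$. At $\lambda=0$ one of them raises the orders by $w$, and the other
moves the arc into the stratum prescribed by $z$. Apart from the
definition of the arc space, we use only the elementary facts on cones
and torus orbits listed in \ref{toric}, and Dickson's lemma in the last
section. No result of \cite{I} is assumed.

The theorems below are Ishii's, and the ingredients of the proof have
precedents. The indexing of the orbits comes, as in \cite{I}, from
splitting a series into a unit and a power of $t$; see \cite{LR} for
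surfaces. Proving a domination by a one-parameter family of arcs is
also the method of \cite{I} and \cite{D}. The factor
$\lambda^{\langle z,u\rangle}$ is the usual limit along a one-parameter
subgroup \cite[\S2.3]{F}. The other two factors describe the collision
of two points of a curve weighted by lattice points, a picture which
underlies the model of Bouthier, Ng\^o and Sakellaridis
\cite[\S3]{BNS} for arcs not contained in the boundary; see also
\cite{R} for wedges on toric varieties. Our contribution is the
observation that the product of these factors reaches the entire
closure of every orbit in one step.

In \S2 we fix the notation and factor an arc. In \S3 we prove the main
theorem (Theorems \ref{orbit} and \ref{main}). In \S4 we apply it to
contact loci.

The base field $k$ is algebraically closed, of any characteristic, and
$K$ denotes an extension field of $k$. As in \cite{I}, toric varieties
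are normal.

\section{Basic properties of arcs on a toric variety}

\begin{say}\label{arcs}
A $K$-valued point of the arc space $X_\infty$ of a variety $X$ is an
arc $\alpha:\Spec K[[t]]\to X$. Every point of the scheme $X_\infty$ is
viewed as an arc over its residue field. We write $\eta$ for the generic
point of $\Spec K[[t]]$. An open covering $\{U\}$ of $X$ gives an open
covering $\{U_\infty\}$ of $X_\infty$. If $U=\Spec A$, then
\[
 \Hom_k(\Spec R,U_\infty)=\Hom_k(A,R[[t]])
\]
for every $k$-algebra $R$. In particular, for $f\in A$ the coefficients
of $\alpha^*(f)$ are regular functions of $\alpha\in U_\infty$. Hence
the condition $\ord\alpha^*(f)\geq m$ is closed for every
$m\in\bZ_{\geq0}\cup\{\infty\}$. Our conventions are $\ord0=\infty$,
$t^\infty=0$ and $0^0=1$.
\end{say}

\begin{say}\label{toric}
Let $M$ and $N$ be dual lattices, $X$ the toric variety of a fan $\D$
in $N$, and $T=\Spec k[M]$. For $\sigma\in\D$ put
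$S_\sigma=\sigma^\vee\cap M$ and $U_\sigma=\Spec k[S_\sigma]$.
We write $\tau<\sigma$ if $\tau$ is a face of $\sigma$, possibly
$\sigma$ itself. Let $N_\tau=\Hom(\tau^\perp\cap M,\bZ)$ and
$\sigma_\tau$ be the images of $N$ and $\sigma$ in $N_\bR/\tau\bR$, and
put $|\D_\tau|=\bigcup_{\sigma>\tau}\sigma_\tau$. The following facts
are in \cite[\S\S1.2, 1.4, 3.1]{F}.
\begin{enumerate}
\item[(a)] $X$ is separated, and is the disjoint union of the orbits
$\orb\tau=\Spec k[\tau^\perp\cap M]$, $\tau\in\D$. The chart $U_\sigma$
is the union of those with $\tau<\sigma$. On such an orbit the function
$x^u$ $(u\in S_\sigma)$ restricts to $x^u$ if $u\in\tau^\perp$, and to
$0$ otherwise.
\item[(b)] The map $\tau\mapsto\sigma^\vee\cap\tau^\perp$ is an
anti-isomorphism between the posets of faces of $\sigma$ and of
$\sigma^\vee$. The rational cones $\sigma^\vee\cap\tau^\perp$ and
$\sigma_\tau$ are dual to each other, and the former spans $\tau^\perp$.
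\item[(c)] The semigroup $S_\sigma$ is finitely generated. If $z\in N$
is in the relative interior of $\tau<\sigma$ and $u\in S_\sigma$, then
$\langle z,u\rangle=0$ for $u\in\tau^\perp$, and $\langle z,u\rangle>0$
otherwise.
\end{enumerate}
\end{say}

\begin{say}
Homomorphisms of semigroups are assumed to preserve the neutral element.
Writing $\alpha(u)$ for $\alpha^*(x^u)$, we identify a $K$-valued arc of
$U_\sigma$ with a homomorphism $\alpha$ from $S_\sigma$ to the
multiplicative semigroup $K[[t]]$. In the same way, an element
$g\in T_\infty(K)$ is a homomorphism $M\to K[[t]]^\times$. The action of
$T_\infty$ on $X_\infty$ preserves $(U_\sigma)_\infty$, where it is given
by $(g\cdot\alpha)(u)=g(u)\alpha(u)$. The orbit $T_\infty\cdot\alpha$ of
a $k$-valued point $\alpha$ is the image of the morphism
$T_\infty\to X_\infty$, $g\mapsto g\cdot\alpha$. It is irreducible,
since $T_\infty$ is the spectrum of a localized polynomial ring.
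\end{say}

\begin{lem}\label{factor}
For every $K$-valued arc $\alpha$ of $U_\sigma$ there are
$g\in T_\infty(K)$ and $w,z\in\sigma\cap N$ such that
\[
 \alpha(u)=g(u)\,t^{\langle w,u\rangle}\,0^{\langle z,u\rangle}
 \qquad(u\in S_\sigma).
\]
\end{lem}

\begin{proof}
Let $\alpha(\eta)\in\orb\tau$, and take $z\in N$ in the relative interior
of $\tau$. The restriction of $\alpha$ to $\Spec K((t))$ is a group
homomorphism $\tau^\perp\cap M\to K((t))^\times$. Since
$\tau^\perp\cap M$ is a direct summand of $M$, it extends to $M$.
As $K((t))^\times=K[[t]]^\times\times t^{\bZ}$, the extension has the
form $u\mapsto g(u)t^{\langle w,u\rangle}$ with $g\in T_\infty(K)$ and
$w\in N$. The formula now holds by (a) and (c).

It remains true if $w$ is replaced by $w+mz$. For each of finitely many
generators $u$ of $S_\sigma$, either $\langle z,u\rangle>0$, or
$\langle z,u\rangle=0$ and $\langle w,u\rangle=\ord\alpha(u)\geq0$.
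So $w+mz\in\sigma$ for $m\gg0$.
\end{proof}

\section{Orbits and their closures}

\noindent
We first attach a lattice point to an arc, and read it off from the
orders of the monomials.

\begin{defn}
For $\tau\in\D$ let $X_\infty(\tau)$ be the set of arcs $\alpha$ with
$\alpha(\eta)\in\orb\tau$. These strata partition $X_\infty$. For
$\alpha\in X_\infty(\tau)$ define $v_\alpha\in N_\tau$ by
\[
 \langle v_\alpha,u\rangle=\ord\alpha^*(x^u)
 \qquad(u\in\tau^\perp\cap M),
\]
and for $v\in N_\tau$ put
$T_\infty(v)=\{\alpha\in X_\infty(\tau)\mid v_\alpha=v\}$.
The lattices $N_\tau$ for different $\tau$ are regarded as disjoint.
If $\tau<\sigma$, we view $v\in N_\tau$ as a function on $S_\sigma$ by
\[
 v(u)=\langle v,u\rangle\quad(u\in\tau^\perp),\qquad
 v(u)=\infty\quad(u\notin\tau^\perp).
\]
This function is additive by (c). By (b), it is non-negative exactly
when $v\in\sigma_\tau$, and it determines both $\tau$ and $v$.
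\end{defn}

\begin{lem}\label{chart}
Let $v\in N_\tau$ and $\sigma\in\D$. If $\tau<\sigma$ and
$v\in\sigma_\tau$, then
\[
 T_\infty(v)=\{\alpha\in(U_\sigma)_\infty\mid
 \ord\alpha(u)=v(u)\text{ for all }u\in S_\sigma\}.
\]
Otherwise $T_\infty(v)$ does not meet $(U_\sigma)_\infty$.
\end{lem}

\begin{proof}
If $\alpha\in X_\infty(\gamma)$ is an arc of $U_\sigma$, then (a) gives
$\gamma<\sigma$ and $v_\alpha(u)=\ord\alpha(u)\geq0$ on $S_\sigma$.
This proves everything except that $T_\infty(v)\subset(U_\sigma)_\infty$
when $\tau<\sigma$ and $v\in\sigma_\tau$. In that case an arc
$\alpha\in T_\infty(v)$ restricts to a $K((t))$-valued point of
$U_\sigma$ at which every $x^u$ $(u\in S_\sigma)$ has order $v(u)\geq0$.
This point extends to an arc of $U_\sigma$, which equals $\alpha$
because $X$ is separated.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1, Corollary 4.3]{I}}]\label{orbit}
For every $\tau\in\D$, the map $\alpha\mapsto v_\alpha$ sends
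$X_\infty(\tau)$ onto $|\D_\tau|\cap N_\tau$. Its fiber $T_\infty(v)$
over any point $v$ of this set is the orbit of a $k$-valued point, and
is locally closed in $X_\infty$.
\end{thm}

\begin{proof}
Every arc lies in some chart, so $v_\alpha\in|\D_\tau|$ by Lemma
\ref{chart}. Given $v\in\sigma_\tau\cap N_\tau$, let $t^v$ be the
$k$-valued arc $u\mapsto t^{v(u)}$ of $U_\sigma$. By Lemma \ref{chart}
its orbit lies in $T_\infty(v)$. Conversely, if $\alpha\in T_\infty(v)$,
then Lemma \ref{factor} gives
$\alpha(u)=g(u)t^{\ord\alpha(u)}$, that is, $\alpha=g\cdot t^v$.
Finally, $T_\infty(v)$ is cut out in $(U_\sigma)_\infty$ by the
conditions $\ord\alpha(u)=v(u)$ for finitely many generators $u$ of
$S_\sigma$, and each of these is locally closed by \ref{arcs}.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{closure}
Let $\tau<\sigma$ and $v\in\sigma_\tau\cap N_\tau$. The closure of
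$T_\infty(v)$ in $(U_\sigma)_\infty$ is
\[
 \{\beta\in(U_\sigma)_\infty\mid
 \ord\beta(u)\geq v(u)\text{ for all }u\in S_\sigma\}.
\]
\end{prop}

\begin{proof}
This set is closed and contains $T_\infty(v)$. Let $\beta$ be a
$K$-valued point of it. Put $\delta(u)=t^{-v(u)}\beta(u)$ if
$v(u)<\infty$, and $\delta(u)=0$ otherwise. Then
$\delta:S_\sigma\to K[[t]]$ is a homomorphism, hence an arc of
$U_\sigma$, and $\beta(u)=t^{v(u)}\delta(u)$ for all $u$.
Apply Lemma \ref{factor} to $\delta$, and with the resulting $g,w,z$ set
\[
 \Phi(u)=t^{v(u)}\,g(u)\,(t+\lambda)^{\langle w,u\rangle}\,
 \lambda^{\langle z,u\rangle}\ \in K[\lambda][[t]]
 \qquad(u\in S_\sigma).
\]
This is multiplicative in $u$, so it defines a morphism
$\bA^1_K\to(U_\sigma)_\infty$. The point $\lambda=0$ is sent to $\beta$.
The generic point is sent into $T_\infty(v)$, because $g(u)$,
$t+\lambda$ and $\lambda$ are units of $K(\lambda)[[t]]$.
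Hence $\beta$ is in the closure of $T_\infty(v)$.
\end{proof}

For a cone $C$, write $a\leq_C b$ if $b-a\in C$. Translating the
proposition into the language of lattice points, we get the dominance
theorem.

\begin{thm}[{\cite[Theorem 4.12]{I}}]\label{main}
For two orbits $T_\infty(v)\subset X_\infty(\tau)$ and
$T_\infty(v')\subset X_\infty(\gamma)$ the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] $\overline{T_\infty(v)}\supset T_\infty(v')$.
\item[(ii)] For some $\sigma\in\D$, both orbits lie in
$(U_\sigma)_\infty$ and $v(u)\leq v'(u)$ for all $u\in S_\sigma$.
\item[(iii)] $\tau<\gamma$, and for some $\sigma>\gamma$ both orbits lie
in $(U_\sigma)_\infty$ and $\rho(v)\leq_{\sigma_\gamma}v'$. Here
$\rho:N_\bR/\tau\bR\to N_\bR/\gamma\bR$ is the projection.
\end{enumerate}
When they hold, $\sigma$ may be any cone with
$T_\infty(v')\subset(U_\sigma)_\infty$.
\end{thm}

\begin{proof}
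Assume (i), and take any $\sigma$ with
$T_\infty(v')\subset(U_\sigma)_\infty$. This open set meets
$T_\infty(v)$, so it contains $T_\infty(v)$ by Lemma \ref{chart}.
Now Proposition \ref{closure} gives (ii). The same proposition shows
that (ii) implies (i).

The inequalities in (ii) say that
$S_\sigma\cap\gamma^\perp\subset\tau^\perp$, and that
$\langle v,u\rangle\leq\langle v',u\rangle$ for
$u\in S_\sigma\cap\gamma^\perp$. By (b), the first condition means
$\tau<\gamma$, and the second then means
$v'-\rho(v)\in\sigma_\gamma$. So (ii) and (iii) are equivalent.
\end{proof}

\begin{cor}[{\cite[Corollaries 3.3, 3.4]{I}}]
The open orbit $T_\infty$ is dense in $X_\infty$. In particular
$X_\infty$ is irreducible.
\end{cor}

\begin{proof}
Apply Proposition \ref{closure} in every chart with $\tau=0$ and $v=0$.
\end{proof}

\begin{rem}
Every homomorphism $h:S_\sigma\to\bZ_{\geq0}\cup\{\infty\}$ is the order
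function of an arc, namely of $u\mapsto t^{h(u)}$. So the orbits in
$(U_\sigma)_\infty$ correspond bijectively to these homomorphisms, and
by Theorem \ref{main} domination is the pointwise order. This is the
formulation of \cite[Theorem 4.15]{I}. In the union over the maximal
cones taken there, homomorphisms which give the same orbit have to be
identified; for instance, $T_\infty$ lies in every chart.
\end{rem}

\begin{exmp}
Let $X$ be the cone $ab=c^2$, and record a lattice point by its values
on $a,b,c$. Let $v=(1,1,1)$, and let $\beta=(t^2,0,0)$, an arc in the
boundary. In the proof of Proposition \ref{closure} we have
$\delta=(t,0,0)$, and we can take $g=1$, $w=(1,1,1)$, $z=(0,2,1)$.
The family is
$\bigl(t(t+\lambda),\ \lambda^2t(t+\lambda),\ \lambda t(t+\lambda)\bigr)$.
At $\lambda=0$ the order of $a$ and the stratum change simultaneously.
\end{exmp}

\section{Components of contact loci}

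\noindent
In this section $X=U_\sigma$, and $\fa\subset k[S_\sigma]$ is an
invariant ideal, that is, an ideal generated by monomials.

\begin{defn}
For an integer $p\geq0$ put
\begin{align*}
 \Cont^p(\fa)&=\{\alpha\in X_\infty\mid
   \min_{f\in\fa}\ord\alpha^*(f)=p\},\\
 V(\fa,p)&=\{v\in\sigma\cap N\mid
   \min_{x^u\in\fa}\langle v,u\rangle=p\}.
\end{align*}
The toric valuation of $v\in\sigma\cap N$ is given on $k[S_\sigma]$ by
$\val_v(\sum c_ux^u)=\min_{c_u\neq0}\langle v,u\rangle$.
\end{defn}

The embedded Nash problem asks for the valuations
$f\mapsto\ord\alpha^*(f)$ defined by the generic points $\alpha$ of the
irreducible components of $\Cont^p(\fa)$.

\begin{thm}[{\cite[Proposition 5.7, Theorem 5.11]{I}}]\label{contact}
The irreducible components of $\Cont^p(\fa)$ are the closures in
$\Cont^p(\fa)$ of the orbits $T_\infty(v)$, where $v$ runs through the
minimal elements of $V(\fa,p)$ for $\leq_\sigma$. Distinct $v$ give
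distinct components, and the valuation of the component given by $v$ is
$\val_v$.
\end{thm}

\begin{proof}
The minimum defining $\Cont^p(\fa)$ can be taken over the monomials of
$\fa$, so $T_\infty(v)\subset\Cont^p(\fa)$ for $v\in V(\fa,p)$.
Factor an arbitrary $\alpha\in\Cont^p(\fa)$ as in Lemma \ref{factor},
and put $v=w+pz$. For $u\in S_\sigma$, either
$\langle v,u\rangle=\ord\alpha(u)$, or $\langle v,u\rangle\geq p$ and
$\ord\alpha(u)=\infty$. Therefore $v\in V(\fa,p)$, and
$\alpha\in\overline{T_\infty(v)}$ by Proposition \ref{closure}.

Evaluation on generators $u_1,\dots,u_r$ of $S_\sigma$ embeds the
ordered set $V(\fa,p)$ in $\bZ_{\geq0}^r$. By Dickson's lemma, a subset
of $\bZ_{\geq0}^r$ has finitely many minimal elements, and each of its
elements lies above one of them. By Theorem \ref{main}, the closures in
the statement thus form a finite covering of $\Cont^p(\fa)$ by
irreducible closed sets, none of which contains another. So they are
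the components.

Finally, let $\alpha$ be the generic point of $T_\infty(v)$ and
$f\in k[S_\sigma]$. Clearly $\ord\alpha^*(f)\geq\val_v(f)$. The arc
$\beta(u)=x^ut^{\langle v,u\rangle}$ over the field $k(X)$ lies in
$T_\infty(v)$, and $\ord\beta^*(f)=\val_v(f)$ because the monomials are
linearly independent over $k$. As $\beta$ is a specialization of
$\alpha$, \ref{arcs} gives $\ord\alpha^*(f)\leq\val_v(f)$.
\end{proof}

\begin{rem}
The proof is unchanged if ``$=p$'' is replaced by ``$\geq p$'' in both
definitions. Taking $p=1$ and the ideal of $\Sing X$, we see that every
component of the space of arcs through $\Sing X$ contains an arc
$\alpha$ with $\alpha(\eta)\in T$. Thus all components are good in the
sense of \cite{IK}, as was shown in \cite[Proposition 3.6]{I} by means
of a resolution.
\end{rem}

\end{document}
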